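# The Bousfield–Kuhn functor beyond the monochromatic layer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shi proved that the Bousfield–Kuhn functor $\Phi_n$ exhibits $T(n)$-local spectra as the costabilization of $v_n$-periodic spaces. We compute every monochromatic layer of positive height in the costabilization of an arbitrary pointed presentable ∞-category. From this we recover Shi's theorem and extend it to categories of spaces that contain several heights. We also give a universal property of $\Phi_n$ on all pointed spaces. Finally, we settle Shi's conjecture that $T(n)$-local Lie algebras are the limit of the categories of $E_k$-algebras: it is true for $n=1$ and false for every $n\ge2$.

## 1. Introduction

Fix a prime $p$ and an integer $n\ge1$. "Category" means ∞-category, spaces are pointed, and homology is reduced. Write $\mathcal T_n=\mathrm{Sp}_{T(n)}$. The symbols $\mathrm{Fun}^L$ and $\mathrm{Fun}^R$ denote categories of left and right adjoint functors.

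The *costabilization* of a pointed presentable category $\mathcal A$ is
$$\mathrm{coSp}(\mathcal A)=\lim(\cdots\xrightarrow{\Sigma}\mathcal A\xrightarrow{\Sigma}\mathcal A)\simeq \mathrm{Fun}^L(\mathrm{Sp},\mathcal A).$$
Its objects are *cospectra* $X$, with terms $X_k=X(\mathbb S^{-k})$. For presentable stable $\mathcal D$ we have
$$\mathrm{Fun}^R(\mathcal A,\mathcal D)^{op}\simeq\mathrm{Fun}^L(\mathcal D,\mathcal A)\simeq \mathrm{Fun}^L(\mathcal D,\mathrm{coSp}(\mathcal A)).\tag{1}$$

### Previous results

Heuts [H21] identified the category $\mathcal S_{v_n}$ of $v_n$-periodic spaces with spectral Lie algebras in $\mathcal T_n$. Heuts and Land computed the costabilization of nonunital $E_k$-algebras for finite $k$ (see [Shi, §3.2]). Using both results, Shi [Shi] proved the following.

* The Bousfield–Kuhn adjunction gives $\mathrm{coSp}(\mathcal S_{v_n})\simeq\mathcal T_n$. This is the main theorem of [Shi].
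* For every reduced operad $\mathcal O$ in $\mathcal T_n$, the free algebra functor induces a fully faithful functor $\mathcal T_n\to\mathrm{coSp}(\mathrm{Alg}_{\mathcal O}(\mathcal T_n))$.
* Higher enveloping algebras give a fully faithful left adjoint
$$U_\infty:\mathrm{Alg}_{\mathrm{Lie}}(\mathcal T_n)\longrightarrow\mathcal E_n:=\lim_k\mathrm{Alg}^{\mathrm{nu}}_{E_k}(\mathcal T_n),$$
where the limit is taken along bar constructions.

Shi conjectured that $U_\infty$ is an equivalence, and asked for the costabilization of the unstable localizations that retain all heights up to $n$. To my knowledge these were the strongest results available, and both problems were open.

### New results

For $m\ge1$, a *type $m$ complex* will be a simply connected finite suspension with $p$-power torsion homology and chromatic type $m$. The *$m$-th layer* of the costabilization is
$$\mathrm{coSp}_m(\mathcal A)=\mathrm{Fun}^L(\mathcal T_m,\mathcal A)\subset \mathrm{coSp}(\mathcal A).$$
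It is the localizing subcategory of cospectra that vanish on $T(m)$-acyclic spectra.

Fix a type $n+1$ complex $W$. Let $\mathcal A[W]\subset\mathcal A$ be the full subcategory of objects $X$ with $W\otimes X\simeq0$. Say that $\mathcal A$ has *height $\le n$* if $\mathcal A[W]=\mathcal A$ for some such $W$.

**Theorem A.** *For every pointed presentable category $\mathcal A$, the composite*
$$\mathrm{coSp}_n(\mathcal A)\xrightarrow{X\mapsto X_0}\mathcal A[W]\longrightarrow\mathcal T_n\otimes\mathcal A[W]$$
*is an equivalence. In particular, if $\mathcal A$ has height $\le n$, the $n$-th layer of its costabilization is its $T(n)$-local stabilization.*

Let $\mathcal L_W$ be the category of *$W$-null* spaces, those $Y$ for which $Y^W:=\mathrm{Map}_*(W,Y)$ is contractible. It retains all heights up to $n$. We will see that its cospectra consist of simply connected $p$-local spaces, so its costabilization is the one in Shi's question.

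**Theorem B.**

1. *For every $n$ and every compactly generated stable category $\mathcal D$, composition with $\Phi_n$ is an equivalence*
$$\mathrm{Fun}^{R,\omega}(\mathcal T_n,\mathcal D)\simeq\mathrm{Fun}^{R,\omega}(\mathcal L_W,\mathcal D)$$
*between the categories of functors preserving limits and filtered colimits.*
2. *For $n\le2$, the functor $\Phi_n$ exhibits $\mathcal T_n$ as the costabilization of $\mathcal L_W$.*
3. *For every $n$, each cospectrum in $\mathcal L_W$ has a natural finite filtration with quotients in the layers $1,\dots,n$. The $m$-th layer is equivalent to the full subcategory*
$$\mathcal I_{m,n}=\{L_{T(m)}\Sigma^\infty Y: Y\text{ is a space that is }T(i)\text{-acyclic for }m<i\le n\}\subset\mathcal T_m.$$
*We have $\mathcal I_{n,n}=\mathcal T_n$. For $m<n$, all objects of $\mathcal I_{m,n}$ are $K(m)$-acyclic.*
4. *For every $n$, the functor $\Phi_n$ exhibits $\mathrm{Sp}_{K(n)}$ as the costabilization of $E(n)$-local spaces and of $K(n)$-local spaces. It exhibits $\mathcal T_n$ as the costabilization of $T(n)$-local spaces.*

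Part 4 refers to homology localizations of spaces.

**Theorem C.** *Let $\mathcal D$ be a $T(n)$-local presentable category. Then $d\mapsto\Phi_n(-)\otimes d$ is an equivalence from $\mathcal D$ to the category of functors $\mathcal S_*\to\mathcal D$ that preserve finite limits and filtered colimits.*

**Theorem D.**

1. *For $n=1$, the functor $U_\infty$ is an equivalence. Moreover, the free algebra functor exhibits $\mathcal T_1$ as the costabilization of $\mathrm{Alg}_{\mathcal O}(\mathcal T_1)$ for every reduced operad $\mathcal O$.*
2. *For $n\ge2$, both statements fail. The category $\mathcal E_n$ is not equivalent to the category of algebras over any operad in $\mathcal T_n$, and the costabilization of nonunital commutative algebras in $\mathcal T_n$ is not $T(n)$-local.*

One point remains open. For $n\ge3$, I do not decide whether $\mathcal I_{2,n},\dots,\mathcal I_{n-1,n}$ vanish. By Theorem B(3), $\Phi_n$ is the full costabilization of $\mathcal L_W$ if and only if every $T(n)$-acyclic space is $T(m)$-acyclic for $1\le m<n$. This is equivalent to Question 2 of Barkan–Heuts–Shi [BHS]. None of our theorems assumes an answer to it.

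## 2. Background

### Idempotent algebras

We use [HA, §4.8.2] and [CSY21, §5]. Let $\mathcal M$ be an idempotent algebra in $\mathrm{Pr}^L$. Being an $\mathcal M$-module is a property. The functors $\mathcal A\to\mathcal M\otimes\mathcal A$ and $\mathrm{Fun}^L(\mathcal M,\mathcal A)\to\mathcal A$ are the universal left adjoints to and from an $\mathcal M$-module. Both are equivalences if $\mathcal A$ is a module.

One example is $\mathcal T_n$. Its modules, called *$T(n)$-local categories*, are the presentable stable categories with $T(n)$-local mapping spectra.

Another is $\mathcal L_W$, the symmetric monoidal localization of $\mathcal S_*$ at $W\to *$. Here $\mathrm{Fun}^L(\mathcal L_W,\mathcal A)=\mathcal A[W]$ for pointed $\mathcal A$. Write $P_W:\mathcal S_*\to\mathcal L_W$ for the localization functor. It is constructed by coning off maps from suspensions of $W$. Hence it preserves simple connectivity, and it preserves $E$-homology whenever $W$ is $E$-acyclic.

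### Chromatic facts

**(F1)** [HS; B01, §3]. Let $C_m\to\mathbb S\to L^f_m$ be the cofiber sequence of the smashing localization away from type $m+1$ complexes. We work integrally, so $L_0^f=\mathbb S[1/p]$. Any $p$-torsion finite spectrum of type $m+1$ annihilates $L_m^f$ and generates a localizing subcategory containing $C_m$. The spectrum
$$M_m=\mathrm{fib}(L_m^f\to L_{m-1}^f)\simeq C_{m-1}\otimes L_m^f$$
has the same acyclics as $T(m)$.

**(F2)** [B94, §§9–11]. If $K$ has type at least $n+1$, then $P_W\Sigma^kK\simeq *$ for large $k$. For a simply connected $p$-local space $Y$, the map $Y\to P_WY$ is a $v_m$-periodic equivalence for $1\le m\le n$.

By the periodicity theorem, a sufficiently high suspension $V$ of any type $n$ complex therefore has a $v_n$-self map $v:\Sigma^dV\to V$ that $P_W$ inverts. Indeed, suspend until $P_W$ kills the cofiber of $v$, and then once more. Call such a $V$ *adapted to $W$*.

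**(F3)** [B01; K]. The Bousfield–Kuhn functor $\Phi=\Phi_n:\mathcal S_*\to\mathcal T_n$ inverts $v_n$-periodic equivalences and satisfies $\Phi\Omega^\infty\simeq L_{T(n)}$. For a type $n$ complex $V$ with $v_n$-self map $v$, there is a natural equivalence
$$\Omega^\infty\big((\Phi Y)^V\big)\simeq\operatorname{colim}_kY^{\Sigma^{kd}V}.\tag{2}$$

**(F4)** [B99, Theorem 1.1]. A $K(n)$-acyclic space is $K(m)$-acyclic for $1\le m\le n$. Also, $T(n)$-acyclic spectra are $K(n)$-acyclic. The converse holds for $n=1$, by the height one telescope conjecture of Mahowald and Miller.

**(F5)** [CSY22; BHS, §2]. For every abelian group $\pi$, the space $K(\pi,n+2)$ is $T(n)$-acyclic.

### Consequences

The functor $E\mapsto\Omega^\infty(E^V)$ on $\mathcal T_n$ is conservative and preserves limits and filtered colimits. By (2), $\Phi$ therefore preserves finite limits and filtered colimits.

If $V$ is adapted to $W$ and $Y\in\mathcal L_W$, then (2) becomes
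$$\Omega^\infty\big((\Phi Y)^V\big)\simeq Y^V.\tag{3}$$
So $\Phi|_{\mathcal L_W}$ preserves all limits and has a left adjoint, Bousfield's functor $\Theta=\Theta_n$. Put $s=L_{T(n)}\Sigma^\infty:\mathcal L_W\to\mathcal T_n$. Passing to left adjoints in $\Phi\Omega^\infty\simeq\mathrm{id}$, and to corepresenting objects in (3), gives
$$s\Theta\simeq\mathrm{id},\qquad \Theta(sP_WV)\simeq P_WV.\tag{4}$$

Finally, define $\iota:\mathcal T_n\to\mathcal L_W$ by $\iota E=\Omega^\infty(M_n\otimes E)$. By (F1) and (F3), it preserves finite limits and filtered colimits, and there are natural equivalences
$$\Phi\iota E\simeq E,\qquad(\iota E)^V\simeq\Omega^\infty(E^V).\tag{5}$$

## 3. Proof of Theorem A

Every left adjoint $\mathcal T_n\to\mathcal A$ lands in $\mathcal A[W]$, which is closed under colimits. So we may assume that $\mathcal A=\mathcal A[W]$, that is, $\mathcal A$ is an $\mathcal L_W$-module. Let $s_{\mathcal A}:\mathcal A\to\mathcal T_n\otimes\mathcal A$ be the canonical functor.

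For $\mathcal M\in\mathrm{Pr}^L$, composition with $s_{\mathcal A}$ has $T(n)$-local target. It therefore extends to a functor
$$\alpha_{\mathcal M}:\mathcal T_n\otimes\mathrm{Fun}^L(\mathcal M,\mathcal A)\longrightarrow\mathrm{Fun}^L(\mathcal M,\mathcal T_n\otimes\mathcal A),$$
naturally in $\mathcal M$.

Both $\mathcal A$ and $\mathcal T_n\otimes\mathcal A$ are $\mathcal L_W$-modules. Evaluation at the unit thus identifies $\alpha_{\mathcal L_W}$ with the identity of $\mathcal T_n\otimes\mathcal A$. By (4), $\mathcal T_n$ is a retract of $\mathcal L_W$ in $\mathrm{Pr}^L$. Hence $\alpha_{\mathcal T_n}$ is a retract of an equivalence, and so is an equivalence.

The source of $\alpha_{\mathcal T_n}$ is $\mathrm{Fun}^L(\mathcal T_n,\mathcal A)$, since that category is already $T(n)$-local. Evaluation at the unit identifies the target with $\mathcal T_n\otimes\mathcal A$. Under these identifications, $\alpha_{\mathcal T_n}$ is $X\mapsto s_{\mathcal A}X_0$. ∎

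For $\mathcal A$ of height $\le n$, define
$$\Theta_{\mathcal A}:\mathcal T_n\otimes\mathcal A\simeq\mathrm{coSp}_n(\mathcal A)\to\mathcal A.$$
This is natural in $\mathcal A$. Its right adjoint is a Bousfield–Kuhn functor for $\mathcal A$.

**Corollary 3.1.** *Let $\mathcal A$ have height $\le n$.*

*(a) $\Theta_{\mathcal A}$ is the universal left adjoint from a $T(n)$-local category to $\mathcal A$. It is the unique colimit-preserving section of $s_{\mathcal A}$.*

*(b) Every cospectrum $X$ has a natural finite filtration with quotients $X[1/p]$ and $M_m\otimes X\in\mathrm{coSp}_m(\mathcal A)$, for $1\le m\le n$.*

*(c) A cospectrum $X$ lies in $\mathrm{coSp}_n(\mathcal A)$ if and only if $L_{n-1}^f\otimes X=0$. If this holds for all $X$, then $\Theta_{\mathcal A}$ is the costabilization.*

*Proof.* (a) The first claim is the universal property of $\mathrm{Fun}^L(\mathcal T_n,\mathcal A)$. By construction, $s_{\mathcal A}\Theta_{\mathcal A}\simeq\mathrm{id}$. So $s_{\mathcal A}$ also induces an equivalence on $\mathrm{Fun}^L(\mathcal D,-)$ for $T(n)$-local $\mathcal D$. Taking $\mathcal D=\mathcal T_n\otimes\mathcal A$ gives uniqueness.

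(b) Spectra act on cospectra by $(E\otimes X)(F)=X(E\otimes F)$. Since $W\otimes X=0$, (F1) gives $C_n\otimes X=0$, so $X\simeq L_n^f\otimes X$. Use the tower $L_m^f\otimes X$. Its fibers $M_m\otimes X$ vanish on $T(m)$-acyclic spectra by (F1).

(c) If $L_{n-1}^f\otimes X=0$, then $X\simeq M_n\otimes X$. The converse holds because $L_{n-1}^f$ is $T(n)$-acyclic. ∎

In particular, $\Theta_{\mathcal L_W}\simeq\Theta$ by (4).

## 4. Proof of Theorem B

Put $V_{n+1}=W$. For $i=n,\dots,1$, choose a type $i$ complex $V_i$ adapted to $V_{i+1}$. Take $V_1$ to be a Moore space $S^b\cup_pe^{b+1}$. Call a space *$p$-torsion* if its $\mathbb Z[1/p]$-homology vanishes.

The next lemma is a uniform form of Bousfield's comparison between periodic homology and periodic homotopy (compare [B94; BHS]).

**Lemma 4.1.** *Fix $c>\max_i\dim V_i$ and $0\le m\le n$. Let $Y$ be a $p$-torsion space that is $T(i)$-acyclic for $m<i\le n$. Then $P_W\Sigma^cY$ is $V_i$-null for $m<i\le n+1$. If $m=0$, it is contractible.*

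*Proof.* Put $Z=\Sigma^cY$ and let $m<i\le n$. For $r<c$, the space $\Omega^rZ$ is connected, and it is $T(i)$-acyclic by the Snaith splitting. Attaching an $r$-cell to a complex $K$ gives a fibration
$$\Omega^rZ\to Z^{K\cup e^r}\to Z^K.$$
By induction on cells, $Z^{V_i}$ is connected and $T(i)$-acyclic.

It follows that the map $Z^{V_i}\to\Omega^\infty((\Phi_iZ)^{V_i})$ from (2) is null. On the other hand, $\Phi_i$ inverts this map: $\Phi_i$ preserves finite limits and filtered colimits, and the self map of $V_i$ is a $T(i)$-equivalence. Hence $(\Phi_iZ)^{V_i}=0$, so $\Phi_iZ=0$. By (F2), $\Phi_iP_WZ=0$.

If $P_WZ$ is $V_{i+1}$-null, then (3) now shows that it is $V_i$-null. Descending induction proves the first claim.

Suppose $m=0$. The space $P_{V_1}Z$ is $(b-1)$-connected and $p$-torsion. Since it is $V_1$-null, $p$ acts injectively on its homotopy groups. It is therefore contractible. As $P_WZ$ is $V_1$-null, the localization map $Z\to P_WZ$ is null. Thus $P_WZ\simeq*$. ∎

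For $1\le i\le n$, define
$$\sigma_i:\mathrm{coSp}(\mathcal L_W)\to\mathcal T_i,\qquad \sigma_iX=L_{T(i)}\Sigma^\infty X_0.$$
These functors preserve colimits, so they commute with tensoring by spectra.

**Proposition 4.2.** *Let $X$ be a cospectrum in $\mathcal L_W$.*

*(a) Each $X_k$ is simply connected and $p$-torsion. If $\sigma_iX=0$ for $1\le i\le n$, then $X=0$.*

*(b) $X$ lies in $\mathrm{coSp}_n(\mathcal L_W)$ if and only if $\sigma_mX=0$ for $1\le m<n$.*

*(c) The space $X_0$ is $K(m)$-acyclic for $1\le m<n$.*

*Proof.* We have $X_k\simeq P_W\Sigma^jX_{k+j}$ for every $j$. So $X_k$ is simply connected, and its $\mathbb Z[1/p]$-homology vanishes below degree $j$ for every $j$. For $i\le n$, its $T(i)$-homology is a shift of that of $X_0$. Applying Lemma 4.1 to $X_{k+c}$ proves (a).

Put $X'=L_{n-1}^f\otimes X$. Then $\sigma_nX'=0$, and $\sigma_mX'\simeq\sigma_mX$ for $m<n$. Part (b) follows from (a) and Corollary 3.1(c). Part (c) follows by applying (F4) to the $T(n)$-acyclic space $X'_0$. ∎

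**Remark.** This reproves Shi's main theorem without Lie algebras. By [EHMM; H21], $\mathcal S_{v_n}$ is the full subcategory of $\mathcal L_W$ generated under colimits by the image of $\Theta$. By Proposition 4.2(b), its objects are $T(m)$-acyclic for $m<n$, and its cospectra are then exactly the objects of $\mathrm{coSp}_n(\mathcal L_W)\simeq\mathcal T_n$.

### Proof of B(1)

By (1) and Theorem A, composition with $\Phi$ is fully faithful on $\mathrm{Fun}^R(\mathcal T_n,\mathcal D)$. Its image consists of those $G$ whose left adjoint $F$ has its lift $\mathcal D\to\mathrm{coSp}(\mathcal L_W)$ landing in the $n$-th layer.

Suppose $G$ preserves limits and filtered colimits, and let $d\in\mathcal D$ be compact. Then $F(d)$ is compact. The functor $L_{n-1}^f\otimes\Sigma^\infty(-)$ from $\mathcal L_W$ to $L_{n-1}^f$-modules also preserves compact objects, since its right adjoint $\Omega^\infty$ preserves filtered colimits. So
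$$E=L_{n-1}^f\otimes\Sigma^\infty F(d)$$
is a dualizable $L_{n-1}^f$-module.

By Proposition 4.2, $E$ is $p$-torsion and $K(i)$-acyclic for $i<n$. It is also $K(i)$-acyclic for $n\le i\le\infty$, because $L_{n-1}^f$ is. Thus the $p$-local ring spectrum $\mathrm{End}(E)\simeq E\otimes E^\vee$ is acyclic for all Morava $K$-theories. It vanishes by the nilpotence theorem [HS, Theorem 3], so $E=0$.

By Proposition 4.2(b), the lift of $F$ sends $d$ into the $n$-th layer. Compact objects generate $\mathcal D$, so the whole lift lands there. Hence $G\simeq G'\Phi$ for a right adjoint $G'$. By (5), $G'\simeq G\iota$ preserves filtered colimits. Conversely, $G'\Phi$ preserves filtered colimits whenever $G'$ does. ∎

### Proof of B(2)

For $n=1$, the condition in Proposition 4.2(b) is empty. For $n=2$, it follows from Proposition 4.2(c), since $K(1)$ and $T(1)$ have the same acyclics. ∎

### Proof of B(3)

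All the $\sigma_i$ vanish on $X[1/p]$, so $X[1/p]=0$. Corollary 3.1(b) then gives the filtration.

Fix $1\le m\le n$ and put $W'=V_{m+1}\vee\dots\vee V_{n+1}$, a type $m+1$ complex. Let $X\in\mathrm{coSp}_m(\mathcal L_W)$. For $m<i\le n$ we have $V_i\otimes X=0$, so $\sigma_iX=0$. By Lemma 4.1, every $X_k$ is $W'$-null.

Mapping spaces of cospectra are limits of levelwise mapping spaces. Hence the localization $\mathcal L_W\to\mathcal L_{W'}$ induces a fully faithful functor
$$\mathrm{coSp}_m(\mathcal L_W)\to\mathrm{coSp}_m(\mathcal L_{W'})\simeq\mathcal T_m,$$
where the equivalence is Theorem A at height $m$. This composite is $\sigma_m$, and its image lies in $\mathcal I_{m,n}$.

Conversely, let $Y$ be $T(i)$-acyclic for $m<i\le n$. Then $W'\wedge Y$ is $p$-torsion and $T(i)$-acyclic for all $1\le i\le n$. With $W''=\Sigma^cW'$, Lemma 4.1 gives $P_W(W''\wedge Y)\simeq*$. So we have left adjoints
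$$\mathcal T_m\xrightarrow{\Theta_m}\mathcal L_{W''}\xrightarrow{P_W(-\wedge Y)}\mathcal L_W.$$
Their composite is a cospectrum $X$ in the $m$-th layer, and $\sigma_mX\simeq L_{T(m)}\Sigma^\infty Y$ by (4).

The last two assertions of B(3) follow from (4) and (F4). ∎

### Proof of B(4)

Let $E$ be $T(n)$, $K(n)$ or $E(n)$. Recall that $E(n)$ has the Bousfield class of $K(0)\vee\dots\vee K(n)$. The category $\mathcal S_E$ of $E$-local spaces is a localization of $\mathcal L_W$, so it has height $\le n$.

The category $\mathcal T_n\otimes\mathcal S_E$ is the quotient of $\mathcal T_n$ by the localizing ideal generated by the suspension spectra of $E$-acyclic spaces. For $E=T(n)$, this ideal is zero.

In the other two cases, the ideal consists of $K(n)$-acyclic spectra. It contains every $K(n)$-acyclic $F\in\mathcal T_n$. Indeed, $F\simeq s\Theta F$, so $\Theta F$ is $K(n)$-acyclic, and hence $E(n)$-acyclic by Proposition 4.2(a) and (c). The quotient is therefore $\mathrm{Sp}_{K(n)}$.

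Now let $X$ be a cospectrum in $\mathcal S_E$, and put $X'=L_{n-1}^f\otimes X$. Each $V_n\wedge X'_k$ is $E$-acyclic. We claim that $X'_k$ is $E$-acyclic.

For $E=T(n)$ or $K(n)$, this is immediate. For $E=E(n)$, the space $X'_k$ is $K(n)$-acyclic, and hence $K(m)$-acyclic for $1\le m\le n$ by (F4). It is rationally acyclic because it has the rational homology of $\Sigma^jX'_{k+j}$ for every $j$.

Thus $X'=0$, and Corollary 3.1(c) shows that $\Theta_{\mathcal S_E}$ is the costabilization. Naturality of $\Theta_{\mathcal A}$ for $\mathcal L_W\to\mathcal S_E$ identifies its right adjoint with the restriction of $\Phi$. ∎

## 5. Proof of Theorem C

Let $\mathcal F$ be the category of functors $\mathcal S_*\to\mathcal D$ that preserve finite limits and filtered colimits. It is a localizing subcategory of $\mathrm{Fun}(\mathcal S_*^{\mathrm{fin}},\mathcal D)$, so its mapping spectra are $T(n)$-local. Precomposition gives colimit-preserving functors
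$$\mathcal D\simeq\mathrm{Fun}^L(\mathcal T_n,\mathcal D)\xrightarrow{\Phi^*}\mathcal F\xrightarrow{\iota^*}\mathrm{Fun}^L(\mathcal T_n,\mathcal D),$$
and $\iota^*\Phi^*\simeq\mathrm{id}$ by (5).

Let $V$ be a type $n$ complex with a $v_n$-self map $v$. Since $v$ acts invertibly on $\mathcal D$, (2) and (5) give equivalences
$$F(Y)^V\simeq\operatorname{colim}_kF(Y)^{\Sigma^{kd}V}\simeq F\big(\operatorname{colim}_kY^{\Sigma^{kd}V}\big)\simeq F(\iota\Phi Y)^V,$$
natural in $F\in\mathcal F$ and in $Y$. So, as endofunctors of $\mathcal F$,
$$(-)^V\simeq(-)^V\circ\Phi^*\iota^*.\tag{6}$$

*Full faithfulness.* Let $F=\Phi^*G$ and $F'=\Phi^*G'$. Then
$$N:=\mathrm{map}(F,F')\simeq\mathrm{map}(G,G')\oplus K,$$
where $K$ is the fiber of the map induced by $\iota^*$. Write $DV$ for the Spanier–Whitehead dual of $V$. The map
$$N\to\mathrm{map}(F^V,F'^V)\simeq N\otimes V\otimes DV$$
is $N$ tensored with the coevaluation. By (6) it factors through $\iota^*$, so it is null on $K$. Since $K$ is a summand, $K\to K\otimes V\otimes DV$ is null.

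After tensoring with $V$, the coevaluation is split injective. Hence $K\otimes V=0$. Since $K$ is $T(n)$-local, $K=0$.

*Essential surjectivity.* The image of $\Phi^*$ is now a localizing subcategory of $\mathcal F$. By (6), it contains $DV\otimes F$ for every $F$. By (F1), it contains $C_{n-1}\otimes F$. This is equivalent to $F$, because $L_{n-1}^f$ acts by zero on $\mathcal D$. ∎

## 6. Algebras over operads

Let $\mathcal A=\mathrm{Alg}_{\mathcal O}(\mathcal T_n)$ with $\mathcal O$ reduced. Cotensors in $\mathcal A$ are computed on underlying spectra. By adjunction,
$$K\otimes X=0\quad\text{for all }X\in\mathcal A\text{ and all }T(n)\text{-acyclic spaces }K.\tag{7}$$
In particular, $\mathcal A$ has height $\le n$.

The indecomposables functor exhibits $\mathcal T_n$ as the stabilization of $\mathcal A$ [H20, Theorem 4.3]. It is therefore $s_{\mathcal A}$. The free algebra functor is a section of it, so Corollary 3.1(a) gives
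$$\Theta_{\mathcal A}\simeq\mathrm{free}_{\mathcal O}.\tag{8}$$

Let $n=1$ and let $X$ be a cospectrum. Write $S^j[1/p]$ for the telescope of the degree $p$ map of $S^j$. By (7),
$$(L_0^f\otimes X)_k\simeq S^1[1/p]\otimes X_{k+1}=0.$$
Corollary 3.1(c) now proves the statement about operads in Theorem D(1).

For $n\ge2$, we use a phenomenon known from Bousfield's work: a highly connected space can have nonzero $T(n)$-homology and no $v_n$-periodic homotopy (see [BHS, §1]).

**Proposition 6.1.** *The functor*
$$R:\mathrm{Sp}\to\mathrm{CAlg}^{\mathrm{aug}}(\mathcal T_n),\qquad R(Z)=L_{T(n)}\Sigma^\infty_+\Omega^\infty\tau_{\ge n+3}Z,$$
*preserves colimits, and $R(K(1))$ has nonzero augmentation ideal.*

*Proof.* Put $r=n+3$. The group algebra functor $H=L_{T(n)}\Sigma^\infty_+\Omega^\infty$, from connective spectra to augmented commutative algebras, preserves colimits. The functor $\tau_{\ge r}$ preserves zero and filtered colimits. It remains to treat pushouts.

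Let $P$ be the pushout of a span of spectra, and let $P'$ be the pushout of their $r$-connective covers. The cofiber of $P'\to P$ is a pushout of $(r-1)$-truncated spectra, so it is $r$-truncated. Hence the cofiber of $P'\to\tau_{\ge r}P$ is both $r$-connective and $r$-truncated.

So $\tau_{\ge r}P$ is the cofiber of a map from an Eilenberg–MacLane spectrum in degree $n+2$ to $P'$. By (F5), $H$ sends that spectrum to the zero object. Thus $H(P')\simeq R(P)$, as required.

The space $\Omega^\infty\tau_{\ge r}K(1)$ has an essential map to $\Omega^\infty K(1)$, so it is not $K(1)$-acyclic. By (F4), it is not $T(n)$-acyclic. ∎

Thus $R$ is a cospectrum with $K(1)\otimes R\ne0$. For $n\ge2$, the spectrum $K(1)$ is $T(n)$-acyclic, so this cannot happen in a $T(n)$-local category. Augmented and nonunital commutative algebras are equivalent. This proves the statement about commutative algebras in Theorem D(2).

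## 7. Shi's conjecture

Let $\mathcal V$ be a symmetric monoidal category whose unit is terminal, and which has sifted colimits preserved by $\otimes$ in each variable. The bar construction
$$B:\mathrm{Alg}_{E_{k+1}}(\mathcal V)\simeq\mathrm{Alg}_{E_1}(\mathrm{Alg}_{E_k}(\mathcal V))\to\mathrm{Alg}_{E_k}(\mathcal V),\qquad BQ=\mathbf 1\otimes_Q\mathbf 1,$$
is symmetric monoidal and preserves sifted colimits [HA, §§5.2.2–5.2.3]. Let $\mathcal E(\mathcal V)$ be the limit of this tower. It is natural for symmetric monoidal functors that preserve sifted colimits.

Identifying nonunital with augmented algebras, Shi's category is
$$\mathcal E:=\mathcal E_n=\mathcal E\big((\mathcal T_n)_{/\mathbf 1}\big).$$
In this case the functors $B$ are left adjoints. So $\mathcal E$ is pointed presentable, and its colimits are computed levelwise. In particular, (7) holds in $\mathcal E$, and $\mathcal E$ has height $\le n$.

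**Lemma 7.1.** *The levelwise tensor product on $\mathcal E$ is the categorical product.*

*Proof.* The unit is a zero object, so a tensor product has natural projections $\mathrm{pr}_1,\mathrm{pr}_2$. The bar construction has a natural counital comultiplication
$$\delta_Q:BQ\simeq\mathbf 1\otimes_QQ\otimes_Q\mathbf 1\longrightarrow\mathbf 1\otimes_Q\mathbf 1\otimes_Q\mathbf 1\simeq BQ\otimes BQ.$$
This formula is compatible with tensor products in $Q$. By counitality, the map
$$(B\mathrm{pr}_1\otimes B\mathrm{pr}_2)\circ\delta_{Q\otimes Q'}:B(Q\otimes Q')\to BQ\otimes BQ'\tag{9}$$
is therefore naturally homotopic to the monoidal structure equivalence.

For $A=(A_k)\in\mathcal E$, put $\delta_k=\delta_{A_{k+1}}:A_k\to A_k\otimes A_k$. Naturality of $\delta$ for the map $\delta_{k+1}$ gives
$$(B\delta_{k+1}\otimes B\delta_{k+1})\circ\delta_k\simeq\delta_{A_{k+1}\otimes A_{k+1}}\circ B\delta_{k+1}.$$
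Compose with $B\mathrm{pr}_1\otimes B\mathrm{pr}_2$. Counitality and (9) give $\delta_k\simeq B\delta_{k+1}$, naturally in $A$. A point in the limit of a tower requires no further coherence, so the $\delta_k$ assemble to a natural transformation $\Delta_A:A\to A\otimes A$.

The maps $\mathrm{pr}_i\Delta_A$ and $(\mathrm{pr}_1\otimes\mathrm{pr}_2)\Delta_{A\otimes A'}$ are equivalences, because they are so levelwise. Consider
$$\mathrm{Map}(X,A\otimes A')\rightleftarrows\mathrm{Map}(X,A)\times\mathrm{Map}(X,A'),$$
given by the projections and by $(f,g)\mapsto(f\otimes g)\Delta_X$. Both composites are given by composition with the equivalences just listed. Hence both maps are equivalences. ∎

### The conjecture fails for $n\ge2$

The category $\mathcal V=\mathrm{CAlg}^{\mathrm{aug}}(\mathcal T_n)$ is cocartesian. So $\mathrm{Alg}_{E_k}(\mathcal V)\simeq\mathcal V$ and $B\simeq\Sigma$ [HA, Example 5.2.2.4]. Thus $\mathcal E(\mathcal V)\simeq\mathrm{coSp}(\mathcal V)$.

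Proposition 6.1 and the forgetful functor $\mathcal E(\mathcal V)\to\mathcal E$ give
$$J:\mathrm{Sp}\to\mathcal E,\qquad J(Z)_k=R(\Sigma^{-k}Z).$$
This functor preserves sifted colimits and takes finite sums to tensor products. By Lemma 7.1, it preserves finite products. Also, $J(K(1))\ne0$.

Let $G:\mathcal E\to\mathcal T_n$ be any functor that preserves finite products and sifted colimits. Then $GJ:\mathrm{Sp}\to\mathcal T_n$ preserves finite sums and sifted colimits, hence all colimits. Therefore
$$GJ(K(1))\simeq L_{T(n)}\big(K(1)\otimes GJ(\mathbb S)\big)=0,$$
so $G$ is not conservative.

For algebras over an operad, the forgetful functor is conservative and preserves finite products and sifted colimits. So $\mathcal E$ is not equivalent to such a category. This completes the proof of Theorem D(2). ∎

### The conjecture holds for $n=1$

The next two lemmas hold for every $n$.

**Lemma 7.2.** *Every object of $\mathcal E$ is the geometric realization of a simplicial object whose term in simplicial degree zero is the zero object. Consequently, $\Omega:\mathcal E\to\mathcal E$ is conservative.*

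*Proof.* **Step 1: lift to coalgebras.** Put $\mathcal V=(\mathcal T_n)_{/\mathbf1}$, and let $\mathcal K$ be the category of cocommutative coalgebras in $\mathcal V$. Colimits in $\mathcal K$ are computed in $\mathcal T_n$. Its categorical product is $\otimes$, which preserves colimits in each variable.

For any cartesian symmetric monoidal category $\mathcal X$, the forgetful functor induces
$$\mathrm{Fun}^\otimes(\mathcal X,\mathcal K)\simeq\mathrm{Fun}^\otimes(\mathcal X,\mathcal V).$$
This is dual to the universal property of commutative algebras in [HA, §3.2.4].

Now $\mathrm{Alg}_{E_k}(-)=\mathrm{Fun}^\otimes(\mathrm{Env}(E_k),-)$ commutes with $\mathrm{Fun}^\otimes(\mathcal X,-)$. Passing to the limit over $k$ gives
$$\mathrm{Fun}^\otimes(\mathcal X,\mathcal E(\mathcal K))\simeq\mathrm{Fun}^\otimes(\mathcal X,\mathcal E).$$
By Lemma 7.1, we may take $\mathcal X=\mathcal E$ and lift the identity. It therefore suffices to resolve an object $A\in\mathcal E(\mathcal K)$.

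**Step 2: pass to presheaves.** Choose a small full subcategory of $\mathcal K$ that contains all $A_k$ and is closed under finite products. Let $\mathcal P$ be its category of presheaves. The restricted Yoneda functor $y:\mathcal K\to\mathcal P$ has a left adjoint $\lambda$, and $\lambda yA_k\simeq A_k$.

The functor $\lambda$ preserves finite products: it does so on representables, and products distribute over colimits on both sides. So the adjunction lifts to $E_k$-algebras, and $\lambda$ commutes with $B$.

Define a *system* to be a sequence $N_k\in\mathrm{Alg}_{E_k}(\mathcal P)$ together with maps $b_k:BN_{k+1}\to N_k$. Limits of systems are computed levelwise. Call a system *good* if $\lambda$ inverts every $b_k$. Then $\lambda$ defines a functor from good systems to $\mathcal E(\mathcal K)$.

Take $N_k=yA_k$, with $b_k$ adjoint to $\lambda ByA_{k+1}\simeq BA_{k+1}\simeq A_k$. This is a good system with $\lambda N\simeq A$.

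For any good system $N$, define $N'_k=BN_{k+1}$, with structure maps $Bb_{k+1}$. Then $N'$ is good and consists of objectwise connected presheaves. The maps $b_k$ form a map of systems $N'\to N$ that $\lambda$ inverts. We may therefore assume that all $N_k$ are connected. Having done so, put $M=N'$.

**Step 3: take a Čech nerve.** The structure map of the levelwise loop system $\Omega M$ is
$$B\Omega M_{k+1}\longrightarrow\Omega BM_{k+1}\xrightarrow{\Omega Bb_{k+1}}\Omega BN_{k+1}=\Omega M_k.$$
The first map is an equivalence, because loops commute with realizations of levelwise connected simplicial spaces [May, Theorem 12.3]. The monoids $M_{k+1}$ and $N_{k+1}$ are connected, hence grouplike. So the second map is equivalent to $b_{k+1}$, which $\lambda$ inverts.

Thus $\Omega M$ is good, and so are its finite powers. The Čech nerve of $*\to M$ has terms $(\Omega M)^{\times a}$, so it consists of good systems. Its realization is $M$ at every level, because each $M_k$ is connected. Applying $\lambda$ gives the required resolution of $A$.

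**Step 4: conservativity.** Suppose $\Omega f$ is an equivalence. Then, for every $X$, the map $\mathrm{Map}(X,f)$ is an equivalence on basepoint components. The totalization of a pointed cosimplicial space with contractible zeroth term depends only on the basepoint components of its terms. So $\mathrm{Map}(|X_\bullet|,f)$ is an equivalence whenever $X_\bullet$ is zero in simplicial degree zero. Every object is such a realization, so $f$ is an equivalence. ∎

Let $U^R$ be the right adjoint of $U_\infty$, and let $V$ be a type $n$ complex adapted to $W$.

**Lemma 7.3.** *For a map $f$ in $\mathcal E$, the map $U^Rf$ is an equivalence if and only if $f^V$ is.*

*Proof.* If $f^V$ is an equivalence, so is $(U^Rf)^V$. The functor $(-)^V$ is conservative on $T(n)$-local Lie algebras, so $U^Rf$ is an equivalence.

For the converse, (8) shows that the free $E_k$-algebra functor $F_k$ induces an equivalence on $\mathrm{coSp}_n$. On augmentation ideals, $B^kF_k\simeq\Sigma^k$ [HA, §5.2.3]. So every functor in the bar tower induces an equivalence on $\mathrm{coSp}_n$. Since $\mathrm{coSp}_n$ preserves limits, the projection $\mathcal E\to\mathcal T_n$ to level zero does too.

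The composite of $U_\infty$ with this projection is the indecomposables functor [Shi, §3.3]. Hence $U_\infty\circ\mathrm{free}_{\mathrm{Lie}}$ is a section of the projection, and it also induces an equivalence on $\mathrm{coSp}_n$. In particular, every left adjoint $\mathcal T_n\to\mathcal E$ factors through $U_\infty$.

For $X\in\mathcal E$, apply this to $\Theta(-)\otimes X$, which is defined because $\mathcal E$ is an $\mathcal L_W$-module. By (4), $V\otimes X$ lies in the image of $U_\infty$. If $U^Rf$ is an equivalence, then
$$\mathrm{Map}(X,f^V)\simeq\mathrm{Map}(V\otimes X,f)$$
is therefore an equivalence for every $X$. ∎

Together with Shi's full faithfulness theorem, Lemma 7.3 gives a corrected form of the conjecture at every height: $\mathrm{Alg}_{\mathrm{Lie}}(\mathcal T_n)$ is the localization of $\mathcal E_n$ at the maps $f$ for which $f^V$ is an equivalence.

*End of the proof of Theorem D(1).* Let $n=1$ and take $V=S^b\cup_pe^{b+1}$. Suppose $U^Rf$ is an equivalence, and let $F$ be the fiber of $f$. By Lemma 7.3, $F^V=0$.

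The cofiber sequence $V\to S^{b+1}\xrightarrow{\pm p}S^{b+1}$ shows that the degree $p$ map induces an equivalence on $\Omega^{b+1}F$. Hence
$$\Omega^{b+1}F\simeq F^{S^{b+1}[1/p]},$$
and this vanishes by (7). So $\Omega^{b+2}f$ is an equivalence. By Lemma 7.2, $f$ is an equivalence.

Thus $U^R$ is conservative. Its left adjoint $U_\infty$ is fully faithful [Shi, §2.3], so $U_\infty$ is an equivalence. ∎
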